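\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Uu}{\mathcal{U}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\setlist[enumerate]{label=\textup{(\alph*)}}

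\begin{document}

\title{Trace Forms and Positive Witt Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fields of characteristic $\neq 2$ over which every Witt class with nonnegative signatures is represented by the trace form of an \'etale algebra: they are the fields of stability index at most $3$. Over Hilbertian fields of characteristic $0$, this settles the problem, going back to work of Conner, Perlis and Scharlau, of whether all such classes come from trace forms of field extensions. In particular, the theorem of Conner and Perlis over $\Qq$ remains true over $\Qq(x,y)$ and $\Rr(x,y,z)$, and it fails over $\Qq(x,y,z)$ for an explicit form of rank $12$. We also show that, whatever the stability index, a Witt class whose signatures all lie between $0$ and $7$ is represented by a trace form.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

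Let $k$ be a field of characteristic $\neq 2$. Each \'etale $k$-algebra $E$ has a {\em trace form} $q_E:x\mapsto \Tr_{E/k}(x^2)$, whose Witt class is {\em positive}; i.e., its signature is $\geq 0$ at every ordering of $k$. The {\em Conner--Perlis problem} over $k$ concerns the converse:

\smallskip
\centerline{(CP/$k$): Is every positive Witt class that of $q_E$, for some field extension $E/k$?}
\smallskip

This fails if $k$ has too few extensions (e.g., $k=\Rr$), and the natural setting is that of Hilbertian fields. Following Taussky's work on signatures \cite{Ta}, Conner and Perlis gave an affirmative answer over $\Qq$ \cite{CP}. Scharlau extended it to number fields \cite{Sc}, and Kr\"uskemper and Scharlau took up the case of more general Hilbertian fields \cite{KS}. Over an arbitrary field, call the Witt class of the trace form of an \'etale algebra a {\em trace class}. The {\em \'etale Conner--Perlis problem} is then:

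\smallskip
\centerline{(Et-CP/$k$): Is every positive Witt class a trace class?}
\smallskip

Building on Mestre's deformation of polynomials \cite{Me}, Epkenhans and Kr\"uskemper showed that over a Hilbertian field of characteristic $0$, the trace form of a nonzero \'etale algebra is always isometric to that of a field extension \cite{EK}. So the two problems agree over such fields. The finer classification of trace forms up to isometry is known over number fields \cite{EK}, and in rank at most $7$ over any field \cite{Se}.

In this paper we answer the following questions. We know of no earlier answer to them.

\begin{question}\label{q:main}
Let $k$ be a field of characteristic $\neq 2$.
\begin{enumerate}
\item If $k$ is Hilbertian, must (CP/$k$) have an affirmative answer?
\item For exactly which $k$ does (Et-CP/$k$) have an affirmative answer?
\item Is a positive class a trace class if its signatures are all small? If they are all large?
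\end{enumerate}
\end{question}

The answers involve the {\em stability index} $\st(k)$. This is the least $s$ such that every nonempty set of orderings defined by finitely many inequalities $a_i>0$ can be defined by $s$ inequalities. We put $\st(k)=\infty$ if there is no such $s$, and $\st(k)=0$ if $k$ has no ordering.

\subsection{Counterexamples}
The answer to Question~\ref{q:main}(a) is ``no''. For all $a,b,c,d\in k^\times$, the form
\[
\langle 1,a,b,ab\rangle\ \perp\ \langle 1,c\rangle\otimes\langle 1,-ad,-bd,-abd\rangle
\]
is positive. If $\st(k)\geq 4$, its class is not a trace class for suitable $a,b,c,d$ (Theorem~\ref{thm:counter}). Over $\Qq(x,y,z)$ one can take $(a,b,c,d)=(x,x^2-2,y,z)$. Moreover, no lower bound on the signatures that is independent of $k$ forces a class to be a trace class (Proposition~\ref{prop:large}).

\subsection{Existence of \'etale algebras}
In the other direction, every class with signatures in $\{0,1,\dots,7\}$ is a trace class (Corollary~\ref{cor:small}). The essential case is that of a signature equal to $4$ on a set $C$ of orderings and to $0$ elsewhere. We show in Theorem~\ref{thm:four} that $C$ becomes definable by a single inequality after a base change in which each ordering has exactly two extensions.

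The proof takes place on a smooth model of a finitely generated subfield, where we patch together suitable totally positive functions and adjoin their square roots. The use of such square roots to separate real components goes back to Mostowski \cite{Mo}. The difficulty here is to impose signs on all the square roots at once at the cost of a single factor $2$. We check this with the representation theorem of Becker and Br\"ocker \cite{BB}.

\subsection{The characterization}
Together these results answer Question~\ref{q:main}(b), in Theorem~\ref{thm:main}:

\smallskip
\centerline{\em (Et-CP/$k$) has an affirmative answer if and only if $\st(k)\leq 3$.}
\smallskip

\noindent
For a formally real field $k$ that is finitely generated over $\Qq$, it follows that (CP/$k$) holds exactly when the transcendence degree is at most $2$. For formally real function fields over $\Rr$, the threshold is $3$ (Corollary~\ref{cor:fg}). The case $\st(k)\leq 2$ is elementary, and we claim no novelty for it.

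\smallskip
Section~\ref{sec:fans} reduces the problem to one about signatures and gives the counterexamples. Section~\ref{sec:construction} contains the construction and its consequences.

\section{Trace classes and fans}\label{sec:fans}

Section~\ref{ssec:prelim} collects the results from real algebra that we use. Section~\ref{ssec:counting} shows that being a trace class depends only on the signature, and finds a constraint on that signature. The counterexamples are in Section~\ref{ssec:counter}.

\subsection{Orderings, valuations and fans}\label{ssec:prelim}
Our references are \cite{La1} and \cite{ABR}. We say {\em real} for formally real. Let $X_k$ be the compact space of orderings of $k$, viewed as characters $k^\times\to\{\pm1\}$. For $a\in k^\times$, let $[a]:X_k\to\Ff_2$ be the function equal to $1$ exactly where $a<0$. The sets $U(a_1,\dots,a_n)=\{a_1>0,\dots,a_n>0\}$ are called {\em basic}, and the sets $U(a)$ {\em principal}. A {\em signature} is a function $\sgn q:X_k\to\Zz$, with $q$ in the Witt ring $W(k)$.

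A valuation $v$, possibly trivial, is {\em real} if its residue field is real. An ordering is {\em compatible} with $v$ if the valuation ring is convex. It then induces a {\em residual ordering} on the residue field, which determines the signs of the $v$-units. By the Baer--Krull theorem, the compatible orderings with a given residual ordering form a coset of $\Hom(\Gamma_v,\{\pm1\})$, where $\Gamma_v$ is the value group. If $v$ is real and $a,b$ are totally positive, then $v(a+b)=\min(v(a),v(b))$.

By a {\em fan} we mean a nonempty finite subset $F\subset X_k$ that is stable under products of three characters. It is an affine space over $\Ff_2$, and its affine functions are the functions $[a]$. Fans with four elements are called {\em $4$-fans}.

\begin{theorem}\label{thm:quoted}
Let $k$ be a real field.
\begin{enumerate}
\item {\rm (Br\"ocker \cite{Br2})} Every fan $F$ is {\em trivialized} by some valuation $v$; i.e., the orderings in $F$ are compatible with $v$ and induce at most two residual orderings.
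\item {\rm (Becker--Br\"ocker \cite{BB}; see also \cite{La1})} A continuous function $f:X_k\to\Zz$ is a signature if and only if $|F|$ divides $\sum_{P\in F}f(P)$ for every fan $F$.
\item {\rm (Br\"ocker \cite{Br1}; see also \cite{ABR})} For $s\geq1$, we have $\st(k)\leq s$ if and only if every fan has at most $2^s$ elements.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:basic}
Let $k$ be a real field.
\begin{enumerate}
\item Every signature $f$ can be written $f=\varepsilon+2\cdot\one_U+4\lfloor f/4\rfloor$, with $\varepsilon\in\{0,1\}$ constant and $U$ principal.
\item A clopen set $U\subset X_k$ that meets every $4$-fan in an even number of points is principal.
\item If $v$ trivializes a $4$-fan $F$, then each residual ordering is induced by an even number of elements of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a diagonal form of rank $n$ with $\rho$ negative entries, $f=n-2\rho$. The parity of $\rho$ is given by the sign of the determinant.

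(b) On any fan, $\one_U$ modulo $2$ has sum zero over every affine plane, and so it is affine. Hence $2\cdot\one_U$ is a signature by Theorem~\ref{thm:quoted}(b). Now apply (a).

(c) If two residual orderings occur, choose a unit $u$ that separates them. The affine function $[u]$ takes each of its values twice on $F$.
\end{proof}

\subsection{Counting functions}\label{ssec:counting}
For an \'etale $k$-algebra $E$ and $P\in X_k$, let $\nu_E(P)$ be the number of $k$-homomorphisms from $E$ to the real closure $k_P$. Equivalently, it is the number of orderings of the factors of $E$ that extend $P$. We call $\nu_E$ a {\em counting function}. By the theorem of Hermite and Sylvester, $\nu_E=\sgn q_E$.

Products of algebras show that trace classes and counting functions are stable under addition. The zero class comes from $k[T]/(T^2+1)$. The algebra $k[T_1,\dots,T_n]/(T_i^2-a_i)$ has counting function $2^n\cdot\one_{U(a_1,\dots,a_n)}$.

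The following reduction is in the spirit of \cite{Sc} and \cite{KS}.

\begin{proposition}\label{prop:reduction}
A class $q\in W(k)$ is a trace class if and only if $\sgn q$ is a counting function. In particular, every class is a trace class if $k$ is not real.
\end{proposition}

\begin{proof}
Suppose $k$ is not real. Then $W(k)$ is a torsion group, so the trace classes form a subgroup. It contains $\langle1\rangle$ and all the classes $\langle 2,a\rangle$, which come from $k[T]/(T^2-2a)$. Hence it contains every $\langle a\rangle=\langle 2,a\rangle-\langle2,1\rangle+\langle1\rangle$.

Suppose $k$ is real. By Pfister's theorems, the kernel of $\sgn$ is a torsion group, generated by the classes $\langle a,-as\rangle$ with $a\in k^\times$ and $s$ totally positive \cite[Chapters VIII and XI]{La2}. It suffices to show that these are trace classes. The field $L=k(\sqrt{-s})$ is not real, so $\langle a/2\rangle\in W(L)$ is the trace class of an \'etale $L$-algebra $E$. By transitivity of the trace, the trace class of $E$ over $k$ is $\langle a/2\rangle\otimes\langle2,-2s\rangle=\langle a,-as\rangle$.
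\end{proof}

A function on a fan will be called {\em elementary} if it equals $2^e\cdot\one_A$ for an affine subspace $A$ of codimension $e$. The next proof rests on the generalized dihedral Galois groups familiar from the theory of hereditarily pythagorean fields (cf.\ \cite{Br2}).

\begin{proposition}\label{prop:elementary}
The restriction of a counting function $\nu_E$ to a fan $F$ is a (possibly empty) sum of elementary functions.
\end{proposition}

\begin{proof}
For $g\in\Gal(\overline k/k)$, let $P_g$ be the character $a\mapsto g(\sqrt a)/\sqrt a$ of $k^\times$. If $g$ is an involution, then $P_g$ is an ordering, $g$ inverts the group $\mu$ of roots of unity, and $\nu_E(P_g)$ is the number of fixed points of $g$ on $\Omega=\Hom_k(E,\overline k)$.

Let $v$ trivialize $F$, and extend it to $\overline k$. The residue characteristic is $0$, so the inertia group is $J=\Hom((\Gamma_v\otimes\Qq)/\Gamma_v,\mu)$, and the decomposition group acts on $J$ through $\mu$. Compatible orderings extend to the henselization. So the decomposition group contains involutions $\sigma,\sigma'$ such that $P_\sigma,P_{\sigma'}$ lie in $F$ and induce all the residual orderings of $F$.

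The element $\sigma'\sigma$ acts trivially on $\mu$, and so centralizes $J$. Thus the group $G$ generated by $J$ and $\sigma'\sigma$ is abelian and is inverted by $\sigma$, and every element of $G\sigma$ is an involution. As $g$ ranges over $J$, $P_g$ ranges over $\Hom(\Gamma_v,\{\pm1\})$. By Baer--Krull, every element of $F$ is therefore $P_{g\sigma}=P_gP_\sigma$ for some $g\in G$. Choose a subspace $F_0\subset G/G^2$ that is mapped bijectively onto $F$ by $g\mapsto P_gP_\sigma$.

We count the fixed points of $g\sigma$ on each $G$-orbit $G\omega\subset\Omega$. There are none unless $\sigma\omega=h\omega$ for some $h\in G$. In that case, with $H$ the stabilizer of $\omega$ in $G$, the point $x\omega$ is fixed if and only if $x^2\equiv gh$ modulo $H$. The number of fixed points is thus $[G:G^2H]$ if $gh\in G^2H$, and $0$ otherwise. On $F_0$, this function is either zero or $[G:G^2H]$ times the indicator function of a coset of $F_0\cap(G^2H/G^2)$. The index of that subspace in $F_0$ divides $[G:G^2H]$, and the assertion follows.
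\end{proof}

\subsection{Positive classes that are not trace classes}\label{ssec:counter}
We now answer Question~\ref{q:main}(a) and the second half of Question~\ref{q:main}(c).

\begin{theorem}\label{thm:counter}
For $a,b,c,d\in k^\times$, let
$q=\langle 1,a,b,ab\rangle\perp\langle 1,c\rangle\otimes\langle 1,-ad,-bd,-abd\rangle$.
\begin{enumerate}
\item The class of $q$ is positive.
\item If $[a],[b],[c],[d]$ are affine coordinates on a fan $F$ with $16$ elements, then the class of $q$ is not a trace class. Such $a,b,c,d$ exist whenever $\st(k)\geq4$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The signature of $q$ is given by this table:
\[
\begin{array}{c|ccc}
 & c<0 & c>0,\ d<0 & c>0,\ d>0\\ \hline
a>0\text{ and }b>0 & 4 & 12 & 0\\
\text{otherwise} & 0 & 0 & 4
\end{array}
\]

(b) Use the coordinates to write $F=V_1\oplus V_2$, with $V_1=\{[a]=[b]=0\}$ and $V_2=\{[c]=[d]=0\}$. The support of $\sgn q$ on $F$ is the $6$-element set $S=(V_1\cup V_2)\smallsetminus\{0\}$. A subset of $S$ with sum zero meets each $V_i$ in $0$ or $3$ points, so $S$ contains no affine plane. Every elementary function supported in $S$ is therefore divisible by $8$. But $\sgn q$ takes the value $4$ on $F$, so it is not a counting function, by Proposition~\ref{prop:elementary}. The last assertion follows from Theorem~\ref{thm:quoted}(c).
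\end{proof}

\begin{example}\label{ex:Qxyz}
The Hilbertian field $\Qq(x,y,z)$ has a valuation with residue field $\Qq(\sqrt2)$ for which the values of $x^2-2$, $y$, $z$ form a basis of the value group $\Zz^3$. The $16$ compatible orderings form a fan, with coordinates $[x],[x^2-2],[y],[z]$. So Theorem~\ref{thm:counter}(b) applies to $(x,x^2-2,y,z)$.
\end{example}

The obstruction cannot be removed, uniformly in $k$, by adding a constant or by taking a multiple.

\begin{proposition}\label{prop:large}
If $\st(k)\geq 4t$ with $t\geq1$, there is a positive class $q\in W(k)$ with the following property. For all integers $n\geq0$ and $m\geq1$ with $2n^2<(8/3)^t$ and $2^t\nmid m$, the class $n\langle1\rangle+mq$ is not a trace class.
\end{proposition}

\begin{proof}
Take a fan $F=(\Ff_2^4)^t$, and let $q$ be the product of the $t$ forms of Theorem~\ref{thm:counter} attached to the factors. On $F$, the function $\sgn q$ takes the value $4^t$ and has support $S^t$, of density $\delta=(3/8)^t$.

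Suppose that $n+m\sgn q$ is a sum of elementary functions on $F$. Let $g$ be the sum of those terms whose nonzero value is at most $n$, and let $M$ be their number. The other terms vanish outside $S^t$, so $g=n$ there.

We claim that $g=n$ on all of $F$; we may assume $n\geq1$. Each of the $M$ terms has mean $1$, to which $S^t$ contributes at most $n\delta\leq1/2$. Hence $M\leq2n$. Each term is a linear combination of at most $n$ characters of $F$, the trivial one among them. So $u=g-n$ has at most $2n^2$ nonzero Fourier coefficients, each bounded by $\delta\max|u|$. As $2n^2\delta<1$, this forces $u=0$.

Thus $m\sgn q$ is a sum of elementary functions supported in $S^t$. An affine subspace contained in $S^t$ has dimension at most $t$, since its $t$ projections have dimension at most $1$. Therefore $8^t$ divides $4^tm$, a contradiction. Proposition~\ref{prop:elementary} now gives the result.
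\end{proof}

\section{Construction of \'etale algebras}\label{sec:construction}

The main result of this section is the following. No assumption is made on $\st(k)$.

\begin{theorem}\label{thm:four}
Let $k$ be a real field, and let $C\subset X_k$ be such that $4\cdot\one_C$ is a signature. Then there exist an \'etale $k$-algebra $K$ with $\nu_K=2$ and an element $b\in K^\times$ such that, for every $P\in X_k$ and every $k$-homomorphism $\iota:K\to k_P$,
\[\iota(b)>0\iff P\in C.\]
Consequently $4\cdot\one_C$ is the counting function of $K[T]/(T^2-b)$.
\end{theorem}

Section~\ref{ssec:model} describes $C$ locally on a smooth model. Section~\ref{ssec:patching} provides a patching lemma, which is used in Section~\ref{ssec:proof} to prove the theorem. The applications are in Section~\ref{ssec:applications}.

\subsection{Local structure on a smooth model}\label{ssec:model}
Write $4\cdot\one_C=\sgn\langle a_1,\dots,a_n\rangle$. If a sign pattern $(\varepsilon_r)$ for the $a_r$ occurs at no ordering of $k$, then $-1$ lies in the preordering generated by the $\varepsilon_ra_r$. These finitely many relations hold in a finitely generated subfield $k_0$ containing the $a_r$. The signature of $\langle a_1,\dots,a_n\rangle$ over $k_0$ then has values in $\{0,4\}$, and the conclusion of the theorem passes from $k_0$ to $k$ by base change. So until the end of Section~\ref{ssec:proof}, we assume that {\em $k$ is finitely generated over $\Qq$}.

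The number $\rho$ of negative $a_r$ is $n/2-2$ on $C$ and $n/2$ elsewhere. Thus the parity of $\rho$ is constant, while that of $\binom{\rho}{2}$ detects $C$:
\begin{equation}\label{eq:chi}
\one_C\equiv \text{constant}+\sum_{r<r'}[a_r][a_{r'}]\pmod 2.
\end{equation}

By Hironaka's theorem \cite{Hi}, $k$ is the function field of a smooth projective integral $\Qq$-variety $X$ on which the divisors of the $a_r$ are supported in a strict normal crossings divisor $D$. A scheme point $\xi\in X$ is called {\em real} if its residue field $\kappa(\xi)$ is real. The center of a real valuation of $k$ is a real point.

A regular local ring is dominated by a valuation with the same residue field, for which the values of a given regular system of parameters form a basis of the value group. By Baer--Krull, this gives:

\smallskip
\noindent$(*)$ \ every ordering of the residue field of a regular local ring lifts to the fraction field, with arbitrarily prescribed signs for the parameters.
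\smallskip

Let $D_1,\dots,D_N$ be the components of $D$ whose generic point is real. By $(*)$, the other components contain no real point. A {\em stratum} is an irreducible component of an intersection of one or more of the $D_i$; it is smooth. For a real point $\xi$, put $I(\xi)=\{i\mid \xi\in D_i\}$, and for $i\in I(\xi)$ let $x_i$ be a local equation of $D_i$ at $\xi$.

\begin{notation}\label{not:h}
(a) Embed $X$ in a projective space with coordinates $T_j$. Given a reduced closed subscheme $W\subsetneq X$, choose forms $G_l$ of a common degree $e$ that generate its ideal sheaf, and put
\[h_W=\Big(\sum G_l^2\Big)\Big/\Big(\sum T_j^2\Big)^e.\]
This element is totally positive and is regular at every real point. If $v$ is a real valuation with center $\xi$, then $v(h_W)$ is twice the minimum of $v$ on the ideal of $W$ in $\mathcal O_{X,\xi}$. We write $h_i=h_{D_i}$. At a real point $\xi$, it is a unit times $x_i^2$ if $i\in I(\xi)$, and a unit otherwise.

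(b) Let $R_i$ be the set of $r$ such that $\ord_{D_i}(a_r)$ is odd. Apply $(*)$ at the generic point of $D_i$: changing the sign of $x_i$ changes $\rho$ by $|R_i|$ modulo $2$. So $|R_i|$ is even. Define $m_{ij}\in\{0,1\}$ by $m_{ij}\equiv|R_i\cap R_j|$ modulo $2$; thus $m_{ij}=m_{ji}$ and $m_{ii}=0$. Multiplying $\prod_{r\in R_i}a_r$ by suitable powers of the $h_j$, we obtain $c_i\in k^\times$ such that $[c_i]=\sum_{r\in R_i}[a_r]$ and, at every real point $\xi$,
\begin{equation}\label{eq:c}
c_i=(\text{unit})\cdot\prod_{j\in I(\xi)}x_j^{m_{ij}}.
\end{equation}

(c) Let $Z$ be the reduced union of the $D_i\cap D_j$ with $m_{ij}=1$. An index $i$ is {\em active} at $\xi$ if $i\in I(\xi)$ and $m_{ij}=1$ for some $j\in I(\xi)$. So $\xi\in Z$ if and only if some index is active at $\xi$.
\end{notation}

Informally, the sign of $c_i$ tells whether one enters or leaves $C$ on crossing $D_i$, as opposed to doing neither, and $Z$ is the locus of corners of $C$.

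\begin{lemma}\label{lem:local}
Let $\xi$ be a real point of $X$.
\begin{enumerate}
\item If $\xi\in Z$, the active indices fall into three disjoint sets $I_1,I_2,I_3$, at most one of them empty, such that for active $i,j$ we have $m_{ij}=0$ if and only if $i$ and $j$ lie in the same set.
\item Let $\xi\in Z$. Let $u=c_i$ with $i\in I(\xi)$ not active, or let $u=c_i/c_j$ with $i,j$ in the same set $I_t$. Then $u$ is a unit at $\xi$, and its residue has the same sign at all orderings of $\kappa(\xi)$.
\item Let $F$ be a $4$-fan of a finite extension of $k$, trivialized by a valuation whose restriction to $k$ has center $\xi$. Suppose that an odd number of elements of $F$ lie over $C$. Then $[c_i]$ is nonconstant on $F$ for some $i\in I(\xi)$. Moreover, for all $i,j\in I(\xi)$ with $m_{ij}=1$, the map $([c_i],[c_j]):F\to\Ff_2^2$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix orderings $\overline P_0,\overline P_1$ of $\kappa(\xi)$, possibly equal. Let $V=\Ff_2^{I(\xi)}\times\Ff_2$, with coordinates $((y_i),z)$, and let $(e_i)$ be the standard basis of the first factor. To $a=u\prod x_i^{n_i}$, with $u$ a unit at $\xi$, attach the affine function $[a]=[u](\overline P_z)+\sum n_iy_i$ on $V$. By $(*)$, each point of $V$ gives the signs of these elements at some ordering of $k$. Hence
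\[\sum_r(-1)^{[a_r]}=4\chi\quad\text{on }V,\]
where $\chi:V\to\{0,1\}$ is the quadratic function given by the right side of \eqref{eq:chi}.

Let $B$ be the alternating form on $V$ obtained by polarizing $\chi$. Translation by $e_i$ changes $[a_r]$ exactly when $r\in R_i$. Since $|R_i|$ is even, it changes $\chi$ by $[c_i]$ plus a constant. So $B(e_i,\cdot)$ is the linear part of $[c_i]$, and $B(e_i,e_j)=m_{ij}$.

The rank of $B$ is at most $2$. Otherwise $B$ is nondegenerate on some $4$-dimensional subspace, on which $\chi$ takes the value $1$ either $6$ or $10$ times. This is impossible, since the sum of each $(-1)^{[a_r]}$ over that subspace is divisible by $16$.

(a) If $\xi\in Z$, then $V/\rad B$ is a symplectic plane, spanned by the images of the $e_i$. The index $i$ is active if and only if $e_i\notin\rad B$. Sort the active indices according to which of the three nonzero vectors is the image of $e_i$.

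(b) By \eqref{eq:c}, $u$ is a unit. The linear part of $[u]$ is $B(e_i,\cdot)$ or $B(e_i+e_j,\cdot)$ respectively, which is zero. So $u$ has the same sign at $\overline P_0$ and $\overline P_1$, which were arbitrary.

(c) Take for $\overline P_0,\overline P_1$ the orderings that $F$ induces on $\kappa(\xi)$. Recording the signs of the $x_i$ and the induced ordering defines an affine map $F\to V$ that is compatible with the functions $[a]$; we take $z=0$ if $\overline P_0=\overline P_1$. Let $d,d'\in V$ be the images of a basis of the direction of $F$, chosen so that $z(d)=0$. The sum of $\chi$ over $F$ is $B(d,d')$ modulo $2$, so $B(d,d')=1$. As $d$ is a sum of vectors $e_i$, some $B(e_i,d')$ is nonzero; this is the first assertion. Furthermore $d,d'$ form a basis of $V/\rad B$. If $m_{ij}=1$, so do $e_i,e_j$, and the second assertion follows.
\end{proof}

\subsection{Patching}\label{ssec:patching}
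For a totally positive $g\in k^\times$, let $Y(g)$ be the set of real valuations $v$ of $k$ with $v(g)>0$. We call these sets {\em closed}. They are stable under intersection and union, since
\[Y(g)\cap Y(g')=Y(g+g'),\qquad Y(g)\cup Y(g')=Y\big(gg'/(g+g')\big).\]
For $W$ as in Notation~\ref{not:h}(a), $Y_W:=Y(h_W)$ is the set of real valuations with center in $W$.

Let $\Uu$ be the group of $u\in k^\times$ for which there is an integer $n$ with $1/n\leq u\leq n$ at all orderings. Its elements are units at every real valuation. Given $a,b\in k^\times$ and a set $Y$ of real valuations, we write
\begin{itemize}
\item $a\sim b$ on $Y$ if $v(a/b-1)>0$ for all $v\in Y$;
\item $a\approx b$ on $Y$ if $a\sim bp^2$ on $Y$ for some $p\in\Uu$.
\end{itemize}
Both are equivalence relations, compatible with products. For $Y=\{v\}$ we say ``at $v$''.

\begin{lemma}\label{lem:patching}
Let $Y,Y_1,\dots,Y_m$ be closed sets.
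\begin{enumerate}
\item Let $a\in k^\times$. Suppose that for every $v\in Y$, $a$ is a $v$-unit and is positive at all orderings compatible with $v$. Then $a\sim u$ on $Y$ for some $u\in\Uu$.
\item Let $u_1,\dots,u_m\in\Uu$ satisfy $u_i\sim u_j$ on $Y_i\cap Y_j$. Then some $u\in\Uu$ satisfies $u\sim u_i$ on $Y_i$ for all $i$.
\item If $a\approx b$ on each $Y_i$, then $a\approx b$ on $\bigcup Y_i$.
\item Let $t_1,\dots,t_m$ be totally positive, with $t_i$ a unit at every $v\in Y_i$ and $t_i\approx t_j$ on $Y_i\cap Y_j$. Then some $\lambda\in\Uu$ satisfies $\lambda\approx t_i$ on $Y_i$ for all $i$.
\item Let $W$ be a union of strata. Suppose that at each real point $\xi\in W$, the element $a$ is a unit whose residue has the same sign at all orderings of $\kappa(\xi)$. Then $a^2\approx1$ on $Y_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $Y=Y(g)$. If $g$ is infinitesimal at an ordering $P$, then the valuation whose ring is the convex hull of $\Qq$ lies in $Y$; so $1/n<a<n$ at $P$ for large $n$. By compactness of $X_k$, there is one $n$ such that $ng<1$ implies $1/n<a<n$ at every ordering. Put
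\[g_1=ng(1+a^2),\qquad u=\frac{a+g_1}{1+g_1}.\]
Then $u\sim a$ on $Y$. Where $ng<1$, $u$ lies between $a$ and $1$. Elsewhere $g_1\geq\max(1,2|a|)$, so $1/4\leq u\leq3/2$. Thus $u\in\Uu$.

(b) By induction we may assume $m=2$. With $Y_i=Y(g_i)$, take
\[u=\frac{g_2u_1+g_1u_2}{g_1+g_2}=u_1+\frac{g_1}{g_1+g_2}(u_2-u_1)\in\Uu.\]
The fraction $g_1/(g_1+g_2)$ has value $\geq0$ at every real valuation, and value $>0$ on $Y_1\smallsetminus Y_2$. So $u\sim u_1$ on $Y_1$, and symmetrically $u\sim u_2$ on $Y_2$.

(c) Let $a\sim bp_i^2$ on $Y_i$. At $v\in Y_i\cap Y_j$, the residue of $p_i/p_j$ is $\pm1$, and it is $1$ by positivity. Apply (b) to the $p_i$.

(d) By (a), we may assume $t_i\in\Uu$. Suppose that $\lambda'$ has been found for the indices $i<m$, and put $Y'=\bigcup_{i<m}Y_i$. By (c), $\lambda'\sim t_mp^2$ on $Y'\cap Y_m$ for some $p\in\Uu$. Apply (b) to $\lambda'$ on $Y'$ and $t_mp^2$ on $Y_m$.

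(e) By (c), we may assume that $W$ is a stratum that has a real point. By $(*)$ its generic point is real, and after replacing $a$ by $\pm a$ we may assume that $a$ is totally positive there. Again by $(*)$, the residue of $a$ is then totally positive at every real point of $W$. Apply (a).
\end{proof}

\subsection{The base change}\label{ssec:proof}
Let $v$ be a real valuation with center $\xi\in Z$. Put $A_t=\prod_{i\in I_t}x_i$, in the notation of Lemma~\ref{lem:local}(a). By \eqref{eq:c}, if $i\in I_t$ then $c_i$ is a unit times $A_1A_2A_3/A_t$. Near $\xi$, the set $Z$ is the locus where at least two of the $A_t$ vanish. Its ideal is therefore generated by the squarefree monomials $A_2A_3,A_1A_3,A_1A_2$; or equivalently by the $c_i$ with $i$ active. Hence
\begin{equation}\label{eq:mu}
v(h_Z)=2\mu(v),\quad\text{where}\quad\mu(v):=\min\{v(c_i)\mid i\text{ active at }\xi\}>0.
\end{equation}
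We say that $i$ is {\em dominant} at $v$ if it is active at $\xi$ and $v(c_i)<v(c_j)$ for all $j\in I(\xi)$ with $m_{ij}=1$. In that case $v(c_i)=\mu(v)$. If no index is dominant, there are $i,j\in I(\xi)$ with $m_{ij}=1$ and $v(c_i)=v(c_j)=\mu(v)$.

\begin{proposition}\label{prop:radicands}
Put $g_i=h_i+c_i^2$. There exist totally positive $s_0,s_1,\dots,s_N\in k^\times$ with the following properties, for every real valuation $v$ with center $\xi$.
\begin{enumerate}
\item If $\xi\notin Z$, then $s_0,\dots,s_N$ are $v$-units, and $s_i\approx c_i^2$ at $v$ for all $i\in I(\xi)$.
\item If $\xi\in Z$, then $v(s_0)=2\mu(v)$, and $s_0\approx c_i^2$ at $v$ whenever $i$ is dominant at $v$.
\item If $\xi\in Z$, then $s_i\approx s_0+g_i^4$ at $v$ for all $i\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\em First step: the set $Y_i$ of $v\in Y_Z$ at which $i$ is dominant is closed.} Fix $j$ with $m_{ij}=1$. Let $\alpha_1,\alpha_2,\alpha_3$ be the products of the $h_l$ over the indices $l$ for which $(m_{il},m_{jl})$ equals $(0,1)$, $(1,0)$, $(1,1)$ respectively. If $v$ has center in $D_i\cap D_j$, number the three sets so that $i\in I_1$ and $j\in I_2$. Then $v(\alpha_t)=2v(A_t)$, and $i$ is dominant if and only if $v(A_1)$ exceeds both $v(A_2)$ and $v(A_3)$. Thus
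\[Y_i\cap Y_{D_j}=Y(h_i)\cap Y(h_j)\cap Y(\alpha_1/\alpha_2)\cap Y(\alpha_1/\alpha_3),\]
and $Y_i$ is the union of these closed sets as $j$ varies.

\smallskip
{\em Second step: construction of $s_0$.} By \eqref{eq:mu}, $t_i=c_i^2/h_Z$ is a unit on $Y_i$. Suppose $Y_i\cap Y_j\neq\emptyset$. Then $m_{ij}=0$, and $Y_i\cap Y_j\subset Y_W$, where $W$ is the union of the $D_i\cap D_j\cap D_l$ with $m_{il}=m_{jl}=1$. At each real point of $W$, the indices $i,j$ lie in the same set $I_t$. Lemmas~\ref{lem:local}(b) and~\ref{lem:patching}(e) give $t_i\approx t_j$ on $Y_W$. So by Lemma~\ref{lem:patching}(d) there is $\lambda\in\Uu$ with $\lambda\approx t_i$ on $Y_i$ for all $i$. Put $s_0=\lambda h_Z$. It is a unit outside $Y_Z$, it satisfies (b), and in fact $s_0\approx c_i^2$ on $Y_i$.

\smallskip
{\em Third step: construction of $s_i$ for $i\geq1$.} Put $t=s_0+g_i^4$ and $Y'=Y(h_i/h_Z)$. Then
\[Y_{D_i}\smallsetminus Y_Z\ \subset\ Y'\ \subset\ Y_{D_i}.\]
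The element $t$ is a unit outside $Y_Z$, and $c_i$ is a unit on $Y'\smallsetminus Y_Z$. We claim that $t\approx c_i^2$ on $Y'\cap Y_Z$.

Let $W_1$ be the union of the $D_i\cap D_j$ with $m_{ij}=1$. Let $W_2$ be the union of the $D_i\cap D_j\cap D_l$ with $m_{jl}=1$ and $m_{ij}=m_{il}=0$. Then $D_i\cap Z=W_1\cup W_2$. By Lemma~\ref{lem:patching}(c), it suffices to prove the claim on $Y'\cap Y_{W_1}$ and on $Y_{W_2}$.

Let $v\in Y'\cap Y_{W_1}$. Then $i$ is active at the center of $v$, and $v(x_i)>\mu(v)$. Every $c_j$ with $m_{ij}=1$ is divisible by $x_i$, and so has value $>\mu(v)$. Therefore $i$ is dominant at $v$, and $v(g_i^4)=8\mu(v)>v(s_0)$. Hence $t\sim s_0\approx c_i^2$ on $Y'\cap Y_{W_1}$.

At a real point of $W_2$, the index $i$ is not active, by Lemma~\ref{lem:local}(a). So $c_i^2\approx1$ on $Y_{W_2}$, by Lemmas~\ref{lem:local}(b) and~\ref{lem:patching}(e). Since $s_0$ and $h_i$ have positive value there, $t\sim c_i^8\approx c_i^2$ on $Y_{W_2}$. The claim is proved.

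Lemma~\ref{lem:patching}(d) now provides $\lambda_i\in\Uu$ with $\lambda_i\approx1$ on $Y_Z$ and $\lambda_i\approx c_i^2/t$ on $Y'$. The element $s_i=\lambda_it$ satisfies (a) and (c).
\end{proof}

\begin{lemma}\label{lem:parity}
Let $M/k$ be a finite field extension containing elements $\theta_0,\dots,\theta_N$ with $\theta_i^2=s_i$. Put $\Sigma=U(\theta_0,\dots,\theta_N)\subset X_M$, and let $F$ be a $4$-fan of $M$.
\begin{enumerate}
\item The set $F\cap\Sigma$ has an even number of elements.
\item If $F\subset\Sigma$, then an even number of elements of $F$ lie over $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ trivialize $F$, let $v$ be its restriction to $k$, and let $\xi$ be the center of $v$. We will use this observation:

\smallskip
\noindent$(**)$ \ if $\theta,\theta'\in M^\times$ have squares in $k$, and $\theta^2\approx\theta'^2$ at $v$, then $\theta/\theta'$ has constant sign on $F$.
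\smallskip

\noindent
Indeed, $\theta/(p\theta')$ has residue $\pm1$ at $w$ for some totally positive $p$.

(a) Call an element of $M^\times$ {\em residual} if its sign on $F$ depends only on the residual ordering. If all the $\theta_i$ are residual, the assertion follows from Lemma~\ref{lem:basic}(c). This is the case if $\xi\notin Z$, since the $\theta_i$ are then $w$-units.

Let $\xi\in Z$. For each $i\geq1$, Proposition~\ref{prop:radicands}(c) and $(**)$ leave three possibilities:
\begin{itemize}
\item $v(s_0)<v(g_i^4)$, and then $\theta_i/\theta_0$ has constant sign on $F$;
\item $v(s_0)>v(g_i^4)$, and then $\theta_i$ has constant sign on $F$;
\item $v(s_0)=v(g_i^4)$, and then $\theta_0/g_i^2$ and $\theta_i/g_i^2$ are $w$-units.
\end{itemize}
If the third occurs for some $i$, then $\theta_0$ is residual, and hence so are all the $\theta_j$. Otherwise $F\cap\Sigma$ is empty or equal to $F\cap U(\theta_0)$, which has $0$, $2$ or $4$ elements.

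(b) Suppose that the number is odd; we apply Lemma~\ref{lem:local}(c).

If $\xi\notin Z$, then some $c_i$ with $i\in I(\xi)$ changes sign on $F$. By Proposition~\ref{prop:radicands}(a) and $(**)$, so does $\theta_i$. This contradicts $F\subset\Sigma$.

If $\xi\in Z$ and some $i$ is dominant at $v$, then $c_i$ changes sign on $F$, because $i$ is active. By Proposition~\ref{prop:radicands}(b) and $(**)$, so does $\theta_0$, which is again a contradiction.

In the remaining case there are $i,j\in I(\xi)$ with $m_{ij}=1$ such that $c_i/\theta_0$ and $c_j/\theta_0$ are $w$-units. Choose two distinct elements of $F$ with the same residual ordering. Since $\theta_0$ is positive at both, they have the same image under $([c_i],[c_j])$. This contradicts the bijectivity of that map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $L=k[T_0,\dots,T_N]/(T_i^2-s_i)$, and let $\theta_i$ be the class of $T_i$. For each $P\in X_k$, exactly one $k$-homomorphism $L\to k_P$ makes all the $\theta_i$ positive. Apply Lemmas~\ref{lem:parity}(a) and~\ref{lem:basic}(b) to each real factor of $L$. We obtain $\beta\in L^\times$ that is positive precisely at the orderings at which all the $\theta_i$ are positive.

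Put $K=L[T]/(T^2-\beta)$. Then $\nu_K=2$, and the $\theta_i$ are positive at every ordering of every factor of $K$. By Lemmas~\ref{lem:parity}(b) and~\ref{lem:basic}(b), the preimage of $C$ in the space of orderings of each real factor of $K$ is principal. This provides $b$.
\end{proof}

\subsection{The Conner--Perlis problem}\label{ssec:applications}
We can now complete the answers to Question~\ref{q:main}.

\begin{corollary}\label{cor:small}
Over any field $k$ of characteristic $\neq2$, a Witt class whose signatures all lie between $0$ and $7$ is a trace class.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:reduction}, we may assume that $k$ is real and consider only the signature $f$. Lemma~\ref{lem:basic}(a) gives $f=\varepsilon+2\cdot\one_U+4\cdot\one_C$, with $U$ principal. The first two terms are counting functions. So the third is a signature, and it is a counting function by Theorem~\ref{thm:four}.
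\end{proof}

\begin{theorem}\label{thm:main}
For a field $k$ of characteristic $\neq2$, these conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every positive Witt class is the class of the trace form of an \'etale $k$-algebra.
\item $\st(k)\leq3$.
\end{enumerate}
If $k$ is Hilbertian of characteristic $0$, they are also equivalent to:
\begin{enumerate}[label=\textup{(\roman*)},start=3]
\item Every positive Witt class is the class of the trace form of a finite field extension of $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) is Theorem~\ref{thm:counter}.

(ii) $\Rightarrow$ (i): Let $f\geq0$ be a signature. The continuous function $\lfloor f/8\rfloor$ is a sum of indicator functions of clopen sets. Each clopen set is a finite disjoint union of basic sets, and by (ii) each of these has the form $U(a,b,c)$. So $8\lfloor f/8\rfloor$ is a counting function. The difference $f-8\lfloor f/8\rfloor$ is then a signature with values between $0$ and $7$, and so is a counting function by Corollary~\ref{cor:small}. Proposition~\ref{prop:reduction} gives (i).

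(i) $\Leftrightarrow$ (iii) follows from the theorem of Epkenhans and Kr\"uskemper stated in Section~\ref{sec:intro}.
\end{proof}

\begin{corollary}\label{cor:fg}
Let $k$ be a real field.
\begin{enumerate}
\item If $k$ is finitely generated of transcendence degree $d$ over $\Qq$, then {\rm (CP/$k$)} has an affirmative answer if and only if $d\leq2$.
\item If $k$ is finitely generated of transcendence degree $d\geq1$ over a real closed field, then {\rm (CP/$k$)} has an affirmative answer if and only if $d\leq3$.
\end{enumerate}
\end{corollary}

\begin{proof}
These fields are Hilbertian, and their stability indices were computed by Br\"ocker \cite{Br1}, \cite[Chapter VI]{ABR}. In (a), $\st(k)=d+1$ if $d\geq1$, and $\st(k)\leq1$ if $d=0$. In (b), $\st(k)=d$. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Suppose $2\leq s=\st(k)<\infty$, and let $q$ be a positive class with signature $f$. As in the proof of Theorem~\ref{thm:main}, $2^s\lfloor f/4\rfloor$ is a counting function. So $2^{s-2}q$ is a trace class, by Lemma~\ref{lem:basic}(a). In view of Proposition~\ref{prop:large}, the least $r$ such that $2^rq$ is a trace class for every positive $q$ satisfies $\lfloor s/4\rfloor\leq r\leq s-2$. We do not know its exact value when $s\geq4$.
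\end{remark}

\end{document}
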